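# A short proof of the Debussche–Hu–Tessitore theorem on ergodic BSDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debussche, Hu and Tessitore proved existence and uniqueness for ergodic backward stochastic differential equations whose forward process is a bounded perturbation of a non-degenerate Ornstein–Uhlenbeck process in a Hilbert space. We give a short proof based on one oscillation estimate, obtained by comparing two independent processes at time 1. The estimate gives uniqueness directly, and it gives existence by continuation from the explicit linear equation. The proof uses no coupling construction, no mixing or recurrence theorem for perturbed processes, no vanishing discount, and no existence or regularity theorem for BSDEs. It also shows that the gradient of the solution is bounded, where the original bound was quadratic.

## 1. Statement and earlier work

Let $H$ and $\Xi$ be real separable Hilbert spaces. Let $W$ be a cylindrical Wiener process on $\Xi$, defined on a filtered probability space satisfying the usual conditions. We write $|\cdot|$ for vector and operator norms and $\|\cdot\|$ for the supremum norm. The Banach space of bounded Borel functions on $H$ is $B_b(H)$.

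We assume the following.

* $A$ generates a $C_0$-semigroup on $H$, and $\langle Ax,x\rangle\le -k|x|^2$ on $D(A)$ for some $k>0$. The Hilbert–Schmidt norm satisfies $|e^{tA}|_{HS}\le Lt^{-\gamma}$ for some $L>0$ and $\gamma\in[0,1/2)$.
* $G\in L(\Xi,H)$ has a bounded inverse.
* $F:H\to H$ is bounded and Lipschitz.
* $\psi:H\times\Xi^*\to\mathbb R$ is Borel, with $|\psi(x,0)|\le l$ and $|\psi(x,z)-\psi(x,z')|\le l|z-z'|$ for some $l>0$.

These are the hypotheses of [DHT], except that $F$ need not be differentiable. Let $X^x$ be the mild solution of
$$dX_t=(AX_t+F(X_t))\,dt+G\,dW_t,\qquad X_0=x.$$
The ergodic BSDE is
$$Y_t=Y_T+\int_t^T\big(\psi(X^x_s,Z_s)-\lambda\big)\,ds-\int_t^TZ_s\,dW_s,\qquad 0\le t\le T<\infty. \tag{1}$$
A *solution at $x$* is a triple $(Y,Z,\lambda)$ satisfying (1), where $Y$ is continuous and adapted, $Z$ is predictable with $\mathbb E\int_0^T|Z_t|^2dt<\infty$ for all $T$, and $\lambda\in\mathbb R$.

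**Theorem.**

**(a) Existence.** *There are $\lambda\in\mathbb R$ and a continuously Fréchet differentiable $v:H\to\mathbb R$, with $v(0)=0$ and $\|\nabla v\|<\infty$, such that $(v(X^x),\nabla v(X^x)G,\lambda)$ is a solution at every $x$.*

**(b) Uniqueness of $\lambda$.** *Let $(Y',Z',\lambda')$ be a solution at some $x$. If $|Y'_t|\le c(1+|X^x_t|^p)$ for all $t\ge0$, with constants $c$ and $p\ge1$, then $\lambda'=\lambda$.*

**(c) Uniqueness of Markovian solutions.** *Let $v'$ be Borel, of polynomial growth, with $v'(0)=0$. Suppose that at every $x$ there is a solution of the form $(v'(X^x),Z'^x,\lambda')$. Then $\lambda'=\lambda$, $v'=v$, and $Z'^x=\nabla v(X^x)G$ almost everywhere. If moreover $Z'^x=\zeta(X^x)$ for all $x$, with $\zeta:H\to\Xi^*$ weak-star continuous, then $\zeta=\nabla v\,G$ everywhere.*

Part (a) contains the main theorem of [DHT], Theorem 3.7 in the arXiv numbering. That theorem gives a Gâteaux differentiable $v$, with $x\mapsto\nabla v(x)h$ continuous for each $h$ and $|\nabla v(x)|\le c(1+|x|^2)$. Parts (b) and (c) contain Theorems 3.9 and 3.10 of [DHT].

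### Known proofs

Fuhrman, Hu and Tessitore [FHT] introduced (1) and solved it when $A+F$ is strictly dissipative. Goldys and Maslowski [GM] had treated the associated Hamilton–Jacobi–Bellman equation under a restriction on the Lipschitz constant of the Hamiltonian. Under the present hypotheses, the proof in [DHT] uses:

1. existence and differentiability for discounted infinite-horizon BSDEs;
2. exponential mixing, uniform over bounded drifts, proved by an iterated coupling;
3. approximation of discontinuous feedback drifts by Lipschitz ones;
4. the nonlinear Bismut–Elworthy formula of [FT2];
5. compactness and passage to the limit as the discount vanishes;
6. recurrence, obtained from Doob's theorem, for uniqueness.

Hu, Madec and Richou [HMR, §3.3] simplified uniqueness by deducing it from items 2 and 3, which removes item 6. They obtain uniqueness among solutions of polynomial growth. They assume that $\psi$ is continuous in $x$, and they allow $\psi(\cdot,0)$ to grow polynomially, an extension not considered here.

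The existence proof of [DHT] together with the uniqueness proof of [HMR] is the simplest complete proof I know of. Item 2 can also be derived from Harris' theorem, which has a short proof by Hairer and Mattingly [HM], but items 1, 3, 4 and 5 then remain. Later extensions such as [CF, HL] also go through discounted equations.

For finite-dimensional Ornstein–Uhlenbeck processes and Lipschitz drivers, Gobet, Richou and Szpruch [GRS] derive a fixed point equation for $\nabla v$. They prove that it is a contraction under a smallness condition, and they take existence in general from the earlier theory.

### What is new

The proof below uses none of items 1–6. It has two main steps.

* **An oscillation estimate by symmetry (Lemma 2).** To bound $u(x)-u(y)$, we do not need processes started at $x$ and $y$ to meet. It is enough that their endpoints $\xi,\eta$ satisfy $u(\xi)\le u(\eta)$ with probability bounded below. Independent processes have this property, because a change of measure makes $\xi$ and $\eta$ identically distributed. The argument allows any bounded progressively measurable drift, so no approximation is needed and $\psi$ may be merely measurable in $x$.
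* **Continuation in $B_b(H)$ (Section 5).** The unknown is the right-hand side of a linear Poisson equation. The resulting fixed point equation is a version of the one in [GRS]. Lemma 2 lets us solve it with no smallness condition, and all regularity comes from an explicit Gaussian formula.

The bound $\|\nabla v\|<\infty$ is a by-product, which I have not seen stated under these hypotheses.

Several devices are borrowed. Lemma 1 is the usual Girsanov linearization, and the proof of (b) is that of [FHT]. Penalized suprema in two variables come from viscosity solution theory; see [PP] for their use in finite-dimensional Lipschitz estimates. Combining a drift inequality with a one-step gain follows [HM]. The method of continuity is classical [GT, §5.2], and a related extension from large to arbitrary positive discounts appears in [GR].

## 2. Preliminaries

Dissipativity gives $|e^{tA}|\le e^{-kt}$. Hence $|e^{tA}|_{HS}\le Le^{-kt/2}(t/2)^{-\gamma}$, and
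$$\int_0^\infty|e^{tA}G|_{HS}^2\,dt<\infty. \tag{2}$$
Define the Ornstein–Uhlenbeck process and its semigroup by
$$U^x_t=e^{tA}x+\int_0^te^{(t-s)A}G\,dW_s,\qquad P_tf(x)=\mathbb Ef(U^x_t).$$

Besides basic stochastic calculus, we use three standard facts (see [DZ], and [FT1, §4] for the third).

* **Forward processes.** $X^x$ and $U^x$ exist and have continuous paths. The process $U^x$ is Markov. The centred Gaussian measure $\nu$ with covariance $\int_0^\infty e^{tA}GG^*e^{tA^*}dt$ is invariant for $P_t$.
* **Girsanov's theorem.** Let $b$ be progressively measurable and $\Xi$-valued, with $|b|\le K$. Put $\rho=\exp\big(\int_0^T\langle b_s,dW_s\rangle-\frac12\int_0^T|b_s|^2ds\big)$. Then $\rho\,\mathbb P$ is a probability under which $W-\int_0^\cdot b_s\,ds$ is a cylindrical Wiener process on $[0,T]$. Moreover $\mathbb E\rho^2\le e^{K^2T}$.
* **Martingale representation.** Every square integrable real martingale in the augmented filtration of $W$ is a constant plus $\int_0^\cdot Z\,dW$, with $Z$ predictable and $\mathbb E\int_0^T|Z_t|^2dt<\infty$ for all $T$.

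A *$K$-process from $x$* is a process of the form
$$X_t=e^{tA}x+\int_0^te^{(t-s)A}G\,(b_s\,ds+dB_s),\qquad 0\le t\le T.$$
It may be defined on any filtered probability space, with $B$ a cylindrical Wiener process and $b$ progressively measurable, $|b|\le K$. Thus $U^x$ is a $0$-process and $X^x$ is a $\|G^{-1}F\|$-process.

The drift term has norm at most $K|G|/k$. The noise term is centred Gaussian, with second moment bounded by (2). Therefore, for every $p\ge1$,
$$\big(\mathbb E|X_t-e^{tA}x|^p\big)^{1/p}\le m_p, \tag{3}$$
where $m_p$ depends only on $p,K,A,G$.

**Lemma 1.** *Let $X$ be a $K_0$-process on $[0,T]$ driven by $W$. Let $dY_t=f_t\,dt+Z_t\,dW_t$, where $f$ and $Z$ are progressively measurable, $\mathbb E\int_0^T|Z_t|^2dt<\infty$, and*
$$|f_t-\kappa|\le a+K_1|Z_t|$$
*for constants $\kappa\in\mathbb R$ and $a,K_1\ge0$. Then there is a probability $\mathbb Q\sim\mathbb P$ under which $X$ is a $(K_0+K_1)$-process and*
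$$|\mathbb E^{\mathbb Q}(Y_T-Y_0)-\kappa T|\le aT.$$

*Proof.* Let $r_t$ be the point of $[-a,a]$ nearest to $f_t-\kappa$. Put $b_t=(\kappa+r_t-f_t)Z_t^*/|Z_t|^2$, where $Z_t^*\in\Xi$ represents $Z_t$, and put $b_t=0$ when $Z_t=0$. Then $|b|\le K_1$ and
$$dY_t=(\kappa+r_t)\,dt+Z_t\,(dW_t-b_t\,dt).$$
Take $\mathbb Q=\rho\,\mathbb P$ from Girsanov's theorem. By Cauchy–Schwarz, $\mathbb E^{\mathbb Q}(\int_0^T|Z_t|^2dt)^{1/2}<\infty$. Hence the stochastic integral has $\mathbb Q$-mean zero. ∎

## 3. The oscillation estimate

**Lemma 2.** *For each $K\ge0$ there is $C_K\ge1$, depending only on $K,A,G$, with the following property. Let $u:H\to\mathbb R$ be Borel and of polynomial growth, and let $\kappa\in\mathbb R$ and $a\ge0$. Suppose that for every $x$ there is a $K$-process $X$ from $x$ such that*
$$|\mathbb Eu(X_1)-u(x)-\kappa|\le a.$$
*Then*
$$|u(x)-u(y)|\le a\,(C_K+|x-y|)\qquad\text{for all }x,y\in H.$$

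*Proof.* The case $a=0$ follows from the case $a>0$ by letting $a\downarrow0$. After dividing $u$ and $\kappa$ by $a$, we may therefore assume $a=1$.

Given $x$ and $y$, place the two processes from the hypothesis on the product of their probability spaces. Call their values at time 1 $\xi$ and $\eta$. Then
$$u(x)-u(y)\le 2+\mathbb E\,[u(\xi)-u(\eta)]. \tag{4}$$

*Step 1: symmetry.* We have
$$e^{A}(y-x)=\int_0^1e^{(1-s)A}G\,\big[G^{-1}e^{sA}(y-x)\big]\,ds.$$
So both $\xi$ and $\eta$ are values at time 1 of $K'$-processes from $x$, where $K'=K+|G^{-1}||x-y|$. Remove the drift on each factor by Girsanov's theorem. This gives a product density $\rho$, with $\mathbb E\rho^2\le e^{2K'^2}$, under which $\xi$ and $\eta$ are independent and both have the law of $U^x_1$. By symmetry and Cauchy–Schwarz,
$$\tfrac12\le\mathbb E\big[\rho\,\mathbf 1_{\{u(\xi)\le u(\eta)\}}\big]\le e^{K'^2}\,\mathbb P\big(u(\xi)\le u(\eta)\big)^{1/2}.$$
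Thus
$$\mathbb P\big(u(\xi)\le u(\eta)\big)\ge q(|x-y|),\qquad\text{where } q(r)=\tfrac14e^{-2(K+|G^{-1}|r)^2}. \tag{5}$$

*Step 2: a penalty.* Put $\theta=e^{-k}<1$, and fix $p>1$ larger than the growth exponent of $u$. By (3), Minkowski's inequality and convexity,
$$\mathbb E|\xi-\eta|\le\theta|x-y|+2m_1,\qquad \mathbb E|\xi|^p\le(\theta|x|+m_p)^p\le\theta|x|^p+(1-\theta)^{1-p}m_p^p.$$
The second bound also holds with $\eta,y$ in place of $\xi,x$. Let $\delta>0$ satisfy $2\delta(1-\theta)^{1-p}m_p^p\le1$, and put
$$d(x,y)=|x-y|+\delta|x|^p+\delta|y|^p.$$
Then, for all $x,y$,
$$\mathbb E\,d(\xi,\eta)\le\theta\,d(x,y)+2m_1+1. \tag{6}$$

*Step 3: a near maximum.* Let
$$M=\sup_{x,y\in H}\,\big[u(x)-u(y)-d(x,y)\big].$$
The choice of $p$ gives $M<\infty$, and $x=y=0$ gives $M\ge0$. Choose $x,y$ at which the bracket is at least $M-1$. Pointwise,
$$u(\xi)-u(\eta)\le M\,\mathbf 1_{\{u(\xi)>u(\eta)\}}+d(\xi,\eta).$$
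Taking expectations and using (4), (5) and (6), we obtain
$$M-1+d(x,y)\le 2+\big(1-q(|x-y|)\big)M+\theta\,d(x,y)+2m_1+1.$$
With $D=2m_1+4$, this reads
$$q(|x-y|)\,M+(1-\theta)\,d(x,y)\le D.$$
Both terms on the left are nonnegative. The second gives $|x-y|\le D/(1-\theta)$. Since $q$ is decreasing, the first then gives
$$M\le C_K:=\frac{D}{q\big(D/(1-\theta)\big)}.$$
So $u(x)-u(y)\le C_K+d(x,y)$ for all $x,y\in H$. The constant $C_K$ does not depend on $u$, $p$ or $\delta$. Let $\delta\downarrow0$, and exchange $x$ and $y$. ∎

## 4. The linear equation

This section concerns only the Gaussian process $U$. Write
$$[u]=\sup_{x,y\in H}\frac{|u(x)-u(y)|}{1+|x-y|}.$$

**Lemma 3.** *For $g\in B_b(H)$, the formulas*
$$\lambda_g=\int_H g\,d\nu,\qquad v_g=\int_0^\infty(P_tg-\lambda_g)\,dt$$
*define a number and a continuously Fréchet differentiable function, both linear in $g$. They have the following properties, with constants independent of $g$.*

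*(i) $\|\nabla v_g\|\le c_*\|g\|$.*

*(ii) For each $\varepsilon>0$ there is $R_\varepsilon$ such that $\|\nabla v_g\|\le\varepsilon\|g\|+R_\varepsilon[v_g]$.*

*(iii) For every $x$,*
$$dv_g(U^x_t)=\big(\lambda_g-g(U^x_t)\big)\,dt+\nabla v_g(U^x_t)G\,dW_t.$$

*Proof.* *The Gaussian derivative formula.* For $t>0$ and $h\in H$, put
$$I_t(h)=\frac2t\int_{t/2}^t\langle G^{-1}e^{sA}h,dW_s\rangle,\qquad c(t)=|G^{-1}|\sqrt{2/t}\;e^{-kt/2}.$$
The variable $I_t(h)$ is linear in $h$ and centred Gaussian, with variance $\sigma^2\le c(t)^2|h|^2$. Note that $c_*:=\int_0^\infty c(t)\,dt<\infty$.

Adding the drift $\frac2t\mathbf 1_{[t/2,t]}(s)\,G^{-1}e^{sA}h$ to $W$ shifts $U^x_t$ by $e^{tA}h$. Hence, for Borel $f$ of at most linear growth, Girsanov's theorem gives
$$P_tf(x+h)=\mathbb E\big[f(U^x_t)\,e^{I_t(h)-\sigma^2/2}\big].$$
Also
$$\mathbb E\big(e^{I_t(h)-\sigma^2/2}-1-I_t(h)\big)^2=e^{\sigma^2}-1-\sigma^2=O(|h|^4)\qquad\text{as }h\to0.$$
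So $P_tf$ is Fréchet differentiable, with
$$\nabla P_tf(x)h=\mathbb E\,[f(U^x_t)I_t(h)],\qquad |\nabla P_tf(x)|\le c(t)\,\big(\operatorname{Var}f(U^x_t)\big)^{1/2}. \tag{7}$$
In particular $\|\nabla P_tg\|\le c(t)\|g\|$. If $f$ is Lipschitz, then (7) shows that $\nabla P_tf$ is Lipschitz, because $U^x_t-U^y_t=e^{tA}(x-y)$. Therefore $\nabla P_tg=\nabla P_{t/2}(P_{t/2}g)$ is continuous.

*Proof of (i) and (ii).* Invariance of $\nu$ gives
$$|P_tg(x)-\lambda_g|\le c(t)\|g\|\int_H|x-y|\,\nu(dy),$$
so $v_g$ is well defined. By dominated convergence it is continuously differentiable, with $\nabla v_g=\int_0^\infty\nabla P_tg\,dt$. This proves (i).

The semigroup property and Fubini's theorem give
$$v_g=P_tv_g+\int_0^t(P_sg-\lambda_g)\,ds. \tag{8}$$
By (3) with $K=0$, the $L^2$ norm of $v_g(U^x_t)-v_g(e^{tA}x)$ is at most $(1+m_2)[v_g]$. Differentiating (8) and using (7), we get
$$\|\nabla v_g\|\le c(t)(1+m_2)[v_g]+\|g\|\int_0^tc(s)\,ds.$$
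Taking $t$ small proves (ii).

*Proof of (iii).* Write $v=v_g$ and $U=U^x$. Let $\mathbb E_s$ be conditional expectation at time $s$ in the augmented filtration of $W$. By (8) and the Markov property,
$$N_t=v(U_t)+\int_0^t\big(g(U_s)-\lambda_g\big)\,ds$$
is a continuous square integrable martingale in that filtration. Hence $dN=Z\,dW$ for some $Z$, and it remains to identify $Z$.

Fix $w\in\Xi$ and put $h_\varepsilon=\varepsilon^{-1}\int_0^\varepsilon e^{rA}Gw\,dr$. Girsanov's theorem with the constant drift $\tau w$ gives, for every $y\in H$,
$$\mathbb E\,v(U^y_\varepsilon+\tau\varepsilon h_\varepsilon)=\mathbb E\big[v(U^y_\varepsilon)\,e^{\tau\langle w,W_\varepsilon\rangle-\tau^2\varepsilon|w|^2/2}\big].$$
Differentiating at $\tau=0$ gives
$$\varepsilon\,\mathbb E[\nabla v(U^y_\varepsilon)h_\varepsilon]=\mathbb E[v(U^y_\varepsilon)\langle w,W_\varepsilon\rangle].$$
Now use the Itô isometry, and then this identity conditionally with $y=U_s$:
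$$\mathbb E_s\Big[\frac1\varepsilon\int_s^{s+\varepsilon}Z_rw\,dr\Big]=\frac1\varepsilon\,\mathbb E_s\big[(N_{s+\varepsilon}-N_s)\langle w,W_{s+\varepsilon}-W_s\rangle\big]=\mathbb E_s\big[\nabla v(U_{s+\varepsilon})h_\varepsilon\big]+O(\sqrt\varepsilon).$$
The error comes from the time integral in $N$ and is at most $2\|g\||w|\sqrt\varepsilon$.

Let $\varepsilon\downarrow0$. For almost every $s$, the left side tends to $Z_sw$ in $L^2(\Omega)$, by Lebesgue's differentiation theorem for $L^2(\Omega)$-valued functions. The right side tends to $\nabla v(U_s)Gw$ in $L^2(\Omega)$, since $\nabla v$ is bounded and continuous and $h_\varepsilon\to Gw$. Letting $w$ run through an orthonormal basis gives $Z=\nabla v(U)G$ almost everywhere. ∎

## 5. Proof of the theorem

Absorb $F$ into the driver by setting
$$\Psi(x,z)=\psi(x,z)+zG^{-1}F(x),\qquad K=l+\|G^{-1}F\|.$$
Then $\Psi$ is $K$-Lipschitz in $z$, and $|\Psi(x,0)|\le l$. Define
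$$S:B_b(H)\to B_b(H),\qquad S(g)(x)=\Psi\big(x,\nabla v_g(x)G\big).$$
By Lemma 3(i), $S$ is Lipschitz with constant $\Lambda=K|G|c_*$. We will find a fixed point of $S$. For $s\in[0,1]$, put $\Phi_s(g)=g-sS(g)$.

### An a priori bound

We claim that there is a constant $C$ such that
$$\|g-g'\|\le C\,\|\Phi_s(g)-\Phi_s(g')\|\qquad\text{for all }g,g'\in B_b(H),\ s\in[0,1]. \tag{9}$$
Put $f=g-g'$ and $a=\|\Phi_s(g)-\Phi_s(g')\|$. Since $v_f=v_g-v_{g'}$,
$$|f(x)|\le a+K|\nabla v_f(x)G|\qquad\text{for all }x. \tag{10}$$
By (10) and Lemma 3(iii), Lemma 1 applies, for every $x$, to $X=U^x$ and $Y=v_f(U^x)$, with $T=1$, $K_0=0$, $K_1=K$ and $\kappa=\lambda_f$. Its conclusion is the hypothesis of Lemma 2 for the Lipschitz function $u=v_f$. Hence $[v_f]\le C_Ka$.

Insert this into Lemma 3(ii) with $\varepsilon=1/(2K|G|)$, and use (10) again:
$$\|f\|\le a+\tfrac12\|f\|+K|G|R_\varepsilon C_K\,a.$$
This proves (9), with $C=2+2K|G|R_\varepsilon C_K$.

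### Proof of (a)

The map $\Phi_0$ is the identity. Suppose that $\Phi_s$ is onto. By (9), it has a $C$-Lipschitz inverse. For $s'\in[0,1]$ and $f\in B_b(H)$, the equation $\Phi_{s'}(g)=f$ is equivalent to
$$g=\Phi_s^{-1}\big(f+(s'-s)S(g)\big).$$
If $|s'-s|\le1/(2C\Lambda)$, the right side is a contraction in $g$, so $\Phi_{s'}$ is onto. After finitely many such steps, $\Phi_1$ is onto. In particular there is $g\in B_b(H)$ with $g=S(g)$.

Put $v=v_g-v_g(0)$ and $\lambda=\lambda_g$. By Lemma 3, $v$ is continuously differentiable with bounded gradient.

Fix $x$ and $T$. Under an equivalent probability, $\widetilde W=W+\int_0^\cdot G^{-1}F(X^x_t)\,dt$ is a cylindrical Wiener process on $[0,T]$, and $X^x$ is the Ornstein–Uhlenbeck process driven by $\widetilde W$. Put $Z_t=\nabla v(X^x_t)G$, which is bounded. Lemma 3(iii), applied with $\widetilde W$, and the identity $g=S(g)$ give
$$dv(X^x_t)=\big(\lambda-\Psi(X^x_t,Z_t)\big)\,dt+Z_t\,d\widetilde W_t=\big(\lambda-\psi(X^x_t,Z_t)\big)\,dt+Z_t\,dW_t.$$
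Since $T$ is arbitrary, this is (1).

### Proof of (b)

Put $\bar Y=Y'-v(X^x)$ and $\bar Z=Z'-\nabla v(X^x)G$. Subtracting the two equations gives
$$d\bar Y_t=f_t\,dt+\bar Z_t\,dW_t,\qquad |f_t-(\lambda'-\lambda)|\le l\,|\bar Z_t|.$$
Apply Lemma 1 with $a=0$. For every $T$ there is a probability $\mathbb Q_T$ under which $X^x$ is a $K$-process on $[0,T]$ and
$$\mathbb E^{\mathbb Q_T}(\bar Y_T-\bar Y_0)=(\lambda'-\lambda)T. \tag{11}$$
By (3) and the growth of $Y'$ and $v$, the left side is bounded in $T$. Hence $\lambda'=\lambda$.

### Proof of (c)

By (b), $\lambda'=\lambda$. Equation (11) with $T=1$, applied at every $x$, says that $u=v'-v$ satisfies the hypothesis of Lemma 2 with $a=\kappa=0$. So $u$ is constant, and $u(0)=0$ gives $v'=v$.

Now $\bar Y=0$, so the continuous martingale $\int_0^\cdot\bar Z\,dW$ has finite variation. Hence $\bar Z=0$ almost everywhere.

Finally, suppose that $Z'^x=\zeta(X^x)$ with $\zeta$ weak-star continuous. For each $w\in\Xi$, the path $t\mapsto\big(\zeta(X^x_t)-\nabla v(X^x_t)G\big)w$ is almost surely continuous and zero for almost every $t$. It therefore vanishes at $t=0$, which gives $\zeta(x)=\nabla v(x)G$. ∎
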